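\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb L}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\M}{\mathscr M}
\newcommand{\MM}{\overline{\mathscr M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the motivic Euler reflexion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Euler reflexion formula of L\^e and Nguyen for motivic zeta functions. A jet along which a function has order $l$ is reparametrized by an $l$-th root of that function. This turns the equation $f+g=t^n$ into the Fermat equation $u^l+v^l=t^{n-l}$, whose reduction modulo $t$ gives all the convolution terms of the formula at once. Neither a motivic measure nor a completion is used. We also show that the multivariate version of the formula needs a correction.
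\end{abstract}

\maketitle

\section{Introduction}

Splitting the sum $\sum n^{-s_1}m^{-s_2}$ according to the sign of $n-m$ gives Euler's identity
$$\zeta(s_1)\zeta(s_2)=\zeta(s_1,s_2)+\zeta(s_2,s_1)+\zeta(s_1+s_2).$$
L\^e and Nguyen \cite{LN} found a counterpart for the motivic zeta functions of Denef and Loeser. For regular functions $f$ and $g$ on smooth varieties in characteristic zero, with sum $f\oplus g$ on the product, it reads
$$\zeta_f(T)\boxast\zeta_g(U)=\zeta_{f,g}(T,U)+\zeta_{g,f}(U,T)+\iota^*\zeta_{f\oplus g}(TU).$$
This is their main theorem \cite[Theorem 4.1]{LN}, and they recover the motivic Thom-Sebastiani theorem as its limit. Our references to \cite{LN} are to the arXiv text.

The problem is to compute the class of the variety of pairs of $n$-jets with $f(\varphi)+g(\psi)=t^n$. Computations of this kind go back to Denef and Loeser \cite{DL1}, who worked with Chow motives. The closest earlier result is Looijenga's convolution formula \cite[7.3]{Loo}, which is in substance the diagonal part of the identity above. It is obtained in a completed Grothendieck ring, within a theory of motivic measures equivariant under automorphisms of the formal disc. Real analogues are due to Koike and Parusi\'nski \cite{KP} and to Campesato \cite{Cam}. The delicate pairs are those for which the leading terms of $f(\varphi)$ and $g(\psi)$ cancel. They are handled in \cite[Lemma 2.9]{KP} by a one-parameter action on jets, and in \cite[Lemma 4.4]{LN} by a comparison of five varieties and a division by $\LL-1$.

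In our proof these pairs need no separate construction. If $f(\varphi)$ and $g(\psi)$ have order $l\leq n$, we write them as $(tu)^l$ and $(tv)^l$, and take $tu$ and $tv$ as new parameters on the two jets. The equation becomes
$$u^l+v^l=t^{n-l},$$
which no longer involves $f$ or $g$. Modulo $t$ it is the Fermat curve $u^l+v^l=1$ if $l=n$, and $u^l+v^l=0$ if $l<n$. These are the curves that define the convolution product, so a single isomorphism, (\ref{eq:iso}) below, gives every convolution term. There is no induction on the order, no measure and no division by $\LL-1$.

The observation that the series of order $l$ form one orbit under changes of parameter underlies \cite[Section 5]{Loo}, and is not ours. Our contribution is the direct reduction to the Fermat equation on finite jets, with the monodromy action kept explicit.

Sections \ref{sec:prel} and \ref{sec:prod} contain the definitions and two standard facts, for which we include proofs. Resolution of singularities and the Denef-Loeser formula are used only to evaluate the infinite sums in the definition of $\boxast$. The theorem is proved in Section \ref{sec:main}. Section \ref{sec:multi} concerns several variables and is not needed for the proof.

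\section{Preliminaries}\label{sec:prel}

\subsection{Grothendieck rings and integrable series}
The ground field $k$ has characteristic zero. We describe schemes by their points with values in $k$-algebras, and the class of a scheme is that of its reduction. For a $k$-variety $S$, let $\M_S^{\hat\mu}$ be the Grothendieck ring of $S$-varieties with good action of $\hat\mu=\varprojlim\mu_n$, with the class $\LL$ of the affine line inverted. Inverting also all $1-\LL^i$, $i\geq1$, gives $\MM_S^{\hat\mu}$. Besides additivity, we use the defining relation $[P\times\Aff^j]=\LL^j[P]$, where the action on $\Aff^j$ is linear. We write $[P,\mu_n]$ to specify the acting group, and $\times$ for the external product.

The \emph{augmentation} $z\mapsto z'$ is the $\mathbb Z[\LL^{\pm1}]$-linear map sending $[P,\mu_n]$ to $[P/\mu_n]$ with the trivial action. If a finite commutative group scheme $\Gamma$ acts on $Q$ and $P$, then $Q\times^{\Gamma}P$ is the quotient of $Q\times P$ by $(\xi q,p)\sim(q,\xi p)$.

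A series $\sum z_lT^l$ over $\MM_S^{\hat\mu}$ is \emph{integrable} if it is a polynomial divided by a product of factors $1-\LL^{-i}T^j$ with $i,j\geq1$. These factors become units at $T=1$, so the series has a well defined value there. By $\sum_{l>n}z_l$ we mean this value minus $\sum_{l\leq n}z_l$. Its image in the dimensional completion is the sum in the usual sense.

The second assertion of the next lemma is the mapping torus identity of \cite[Section 5]{Loo}.

\begin{lemma}\label{lem:torus}
Let $V$ be a variety affine over $S$, with a $\Gm$-action over $S$. Then $[V,\mu_n]$ does not depend on $n$, so it equals the class $[V]$ with the trivial action. If $V=\Gm\times^{\mu_l}P$, then $[V]=(\LL-1)[P,\mu_l]'$.
\end{lemma}

\begin{proof}
We cut $V$ into invariant pieces that are either pointwise fixed or of the form $B\times\Gm$, with action $\lambda(b,y)=(b,\lambda^ey)$, $e\geq1$. By noetherian induction it is enough to find one nonempty open piece. Now $V$ is covered by invariant opens $\Spec R$, with $R$ reduced and $\mathbb Z$-graded. If the action is nontrivial, inverting a homogeneous function gives a nonempty such open with a homogeneous unit $y$ of degree $e>0$. Choose the open and $y$ with $e$ minimal. The degree of any homogeneous $z\neq0$ is divisible by $e$, since otherwise some unit $zy^j$ of $R[1/z]$ would contradict minimality. Hence $R=R_0[y^{\pm1}]$, as required.

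For every $n$, the piece $B\times\Gm$ has class $[B\times\Aff^1]-[B]=(\LL-1)[B]$. If $V=\Gm\times^{\mu_l}P$, there are no fixed points, and the varieties $B$ partition $V/\Gm=P/\mu_l$.
\end{proof}

\subsection{Jet spaces and motivic zeta functions}\label{sec:jets}
Let $X$ be smooth of pure dimension $d_1$, and let $f$ be a regular function on $X$ with zero locus $X_0$. As usual, $f$ vanishes identically on no component of $X$. The jet scheme $\mathscr L_n(X)$ is affine over $X$, its $R$-points are $X(R[t]/(t^{n+1}))$, and $\Gm$ acts on it by $\lambda\varphi=\varphi(\lambda t)$. Equations involving $n$-jets are read modulo $t^{n+1}$.

For $l\leq n$, \'etale coordinates identify the truncation $\pi^n_l$, Zariski locally on $X$, with the projection $\mathscr L_l(X)\times\Aff^{(n-l)d_1}\to\mathscr L_l(X)$. The action on the second factor is linear. So for any $\mu_e$-stable subvariety $P$ of $\mathscr L_l(X)$,
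\begin{equation}\label{eq:trunc}
[(\pi^n_l)^{-1}P,\mu_e]=\LL^{(n-l)d_1}[P,\mu_e].
\end{equation}

Let $\mathscr X_n(f)$ and $\mathscr J_n(f)$ be the subschemes of $\mathscr L_n(X)$ given by $f(\varphi)=t^n$ and by $f(\varphi)=0$. In $\M_{X_0}^{\hat\mu}$ put
$$a_n=a_n(f)=[\mathscr X_n(f),\mu_n]\LL^{-nd_1},\qquad A_n=A_n(f)=[\mathscr J_n(f)]\LL^{-nd_1},$$
for $n\geq1$ and $n\geq0$ respectively. By Lemma \ref{lem:torus}, $A_n$ is the same whether $\mathscr J_n(f)$ carries the trivial action or that of $\mu_n$. The \emph{motivic zeta function} of $f$ is $\zeta_f(T)=\sum_{n\geq1}a_nT^n$. It is integrable by \cite[Theorem 3.3.1]{DL2}.

After completion, the next lemma just says that the arcs contained in $X_0$ have measure zero. To have it in $\MM_{X_0}^{\hat\mu}$ itself we use a familiar blow-up computation; compare \cite[Lemma 6.2]{dFL}.

\begin{lemma}\label{lem:tail}
For $n\geq0$, we have $(\LL-1)\sum_{l>n}a'_l=A_n$ in $\MM_{X_0}^{\hat\mu}$.
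\end{lemma}

\begin{proof}
The locus $\ord f(\varphi)=l$ in $\mathscr L_l(X)$ is $\Gm\times^{\mu_l}\mathscr X_l(f)$; see \cite[Section 3.2]{DL2}, or Lemma \ref{lem:root} with $n=l$. Hence $(\LL-1)a'_l=A_{l-1}-A_l$, by Lemma \ref{lem:torus} and (\ref{eq:trunc}). As $A_0=1$, it remains to see that the naive zeta function $Z(T)=(\LL-1)\sum a'_lT^l$ satisfies $Z(1)=1$.

By \cite{Hir}, $(X,X_0)$ has a log resolution $h$ composed of blow-ups whose centres are smooth and connected, lie over $X_0$, and have normal crossings with the preceding exceptional divisors. Let $E_i$ be the components of $h^{-1}(X_0)$, with multiplicities $N_i$ in $f\circ h$ and $\nu_i-1$ in the Jacobian of $h$. Let $E_I^\circ$ be the set of points that lie on $E_i$ exactly for $i\in I$. By \cite[Corollary 3.3.2]{DL2},
$$Z(T)=\sum_{I\neq\emptyset}[E_I^\circ]\prod_{i\in I}\frac{(\LL-1)\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}}.$$
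Put $w_i=(\LL-1)/(\LL^{\nu_i}-1)$, which is $1$ unless $E_i$ is exceptional. Then $Z(1)$ is the restriction to $X_0$ of the weighted class $\sum_I[E_I^\circ]\prod_{i\in I}w_i$ over $X$, formed with the exceptional divisors only and with $I=\emptyset$ allowed. This class is $1$ before the first blow-up, so we check that a blow-up preserves it.

Let the centre $C$ have codimension $c$ and lie in $E_j$ exactly for $j\in J$. The new divisor has $\nu=c+\sum_{j\in J}(\nu_j-1)$, and Zariski locally on $C$ it is $C\times\mathbb P^{c-1}$. The strict transforms of the $E_j$, $j\in J$, cut distinct coordinate hyperplanes in the fibres. Any other $E_i$ contributes the same weight to a point of $C$ as to the fibre above it. Since $\LL-1+w_j=\LL^{\nu_j}w_j$, the weighted class of $\mathbb P^{c-1}=(\Aff^c\setminus0)/\Gm$, including the weight of the new divisor, is
$$\frac1{\LL^\nu-1}\Big(\LL^{c-|J|}\prod_{j\in J}(\LL-1+w_j)-\prod_{j\in J}w_j\Big)=\prod_{j\in J}w_j.$$
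This is the weight that the $E_j$ gave to the point of $C$.
\end{proof}

Let $g$ be a second such function, on $Y$, and define $d_2$, $Y_0$, $b_n$, $B_n$ in the same way. Put $d=d_1+d_2$. The \emph{motivic double zeta function} of \cite{LN} is
$$\zeta_{f,g}(T,U)=\sum_{1\leq n<m}[\mathscr D_{n,m}]\LL^{-(n+m)d}\,T^nU^m.$$
Here $\mathscr D_{n,m}$ consists of the $(\varphi,\psi)\in\mathscr L_{n+m}(X\times Y)$ with $f(\varphi)\equiv t^n\bmod t^{n+1}$ and $\ord g(\psi)>m$, and $\mu_n$ acts on $\varphi$. By (\ref{eq:trunc}),
\begin{equation}\label{eq:double}
\zeta_{f,g}(T,U)=\sum_{n<m}a_n\times B_m\,T^nU^m,\quad
\zeta_{g,f}(U,T)=\sum_{n>m}A_n\times b_m\,T^nU^m.
\end{equation}

\section{Convolution and the $\boxast$-product}\label{sec:prod}

For $\varepsilon\in\{0,1\}$, let $F^l_\varepsilon\subset\Gm^2$ be the curve $u^l+v^l=\varepsilon$. For an $X_0$-variety $P$ and a $Y_0$-variety $Q$ with good $\mu_l$-actions, set
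$$[P,\mu_l]\ast_\varepsilon[Q,\mu_l]=[F^l_\varepsilon\times^{\mu_l\times\mu_l}(P\times Q),\mu_l],$$
where $\mu_l$ acts on the quotient by scaling $(u,v)$. This rule defines $\mathbb Z[\LL^{\pm1}]$-bilinear maps $\M_{X_0}^{\hat\mu}\times\M_{Y_0}^{\hat\mu}\to\M_{X_0\times Y_0}^{\hat\mu}$, which extend to the localizations. The \emph{convolution product} is $\ast=\ast_0-\ast_1$; see \cite[Section 7]{Loo} and \cite[Section 5.1]{GLM}.

\begin{definition}[{\cite[Definition 3.1]{LN}}]\label{def:box}
The \emph{$\boxast$-product} of integrable series $\sum_{n\geq1}a_nT^n$ and $\sum_{m\geq1}b_mU^m$ is $\sum_{n,m\geq1}c_{n,m}T^nU^m$, where
$$c_{n,m}=\begin{cases}
a_n\times\beta_m&\text{if }n<m,\\
\alpha_n\times b_m&\text{if }n>m,\\
a_n\times\beta_n+\alpha_n\times b_n-a_n\ast b_n+\sum_{l=1}^n\LL^{l-n}a_l\ast_0b_l&\text{if }n=m,
\end{cases}$$
with $\alpha_n=(\LL-1)\sum_{l>n}a'_l$ and $\beta_n=(\LL-1)\sum_{l>n}b'_l$.
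\end{definition}

For the series $\zeta_f$ and $\zeta_g$, Lemma \ref{lem:tail} says that $\alpha_n=A_n$ and $\beta_n=B_n$.

\section{The motivic Euler reflexion formula}\label{sec:main}

\begin{theorem}[L\^e-Nguyen]\label{thm:main}
Let $f$ and $g$ be regular functions on smooth $k$-varieties $X$ and $Y$, as in Section \ref{sec:jets}, and let $\iota^*$ denote restriction to $X_0\times Y_0$. Then, in $\MM_{X_0\times Y_0}^{\hat\mu}[[T,U]]$,
$$\zeta_f(T)\boxast\zeta_g(U)=\zeta_{f,g}(T,U)+\zeta_{g,f}(U,T)+\iota^*\zeta_{f\oplus g}(TU).$$
\end{theorem}

Fix $1\leq l\leq n$ and put $r=n-l$. Let $H$ be the group of units modulo $t^{r+1}$, whose elements we write as polynomials $u(t)$ of degree at most $r$. Let $H_1\cong\Aff^r$ be the subgroup $u(0)=1$. By the binomial series, every element of $H_1$ has a unique $l$-th root in $H_1$. Hence the $l$-th power map of $H=\Gm\times H_1$ is a $\mu_l$-torsor. Put
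$$\mathscr N(f)=\{\varphi\in\mathscr L_n(X)\mid f(\varphi)=t^l\},\qquad
\mathscr O(f)=\{\varphi\in\mathscr L_n(X)\mid f(\varphi)\in t^lH\},$$
so that $\mathscr O(f)$ is the locus $\ord f(\varphi)=l$.

\begin{lemma}\label{lem:root}
The map $(u,\varphi)\mapsto\varphi(tu(t))$ induces an isomorphism over $X_0$
$$H\times^{\mu_l}\mathscr N(f)\cong\mathscr O(f),$$
under which $\lambda\in\Gm$ acts by $u(t)\mapsto\lambda u(\lambda t)$. Moreover, $[\mathscr N(f),\mu_l]=\LL^{nd_1-r}a_l$.
\end{lemma}

\begin{proof}
For $u\in H(R)$, the substitution $t\mapsto tu$ is an automorphism of $R[t]/(t^{n+1})$ that carries $t^l$ to $t^lu^l$. So $(u,\varphi)\mapsto(u,\varphi(tu))$ identifies $H\times\mathscr N(f)$ with
$$\{(u,\chi)\in H\times\mathscr O(f)\mid u^l=f(\chi)/t^l\}.$$
This is a $\mu_l$-torsor over $\mathscr O(f)$, being a pullback of the $l$-th power map of $H$. The relation $(\xi u,\varphi)\sim(u,\xi\varphi)$ and the action of $\lambda$ are read off from the expression $\varphi(tu(t))$.

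The locus where $f(\chi)/t^l\in H_1$ is $(\pi^n_l)^{-1}\mathscr X_l(f)$. Taking the root in $H_1$ identifies it with $H_1\times\mathscr N(f)$, on which $\xi\in\mu_l$ acts by $(u,\varphi)\mapsto(u(\xi t),\xi\varphi)$. The action on $H_1$ is linear, so (\ref{eq:trunc}) gives $\LL^r[\mathscr N(f),\mu_l]=\LL^{nd_1}a_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:double}) and Lemma \ref{lem:tail}, the coefficients of $T^nU^m$ agree for $n\neq m$. Since $\ast_1=\ast_0-\ast$, the assertion for $n=m$ is
\begin{equation}\label{eq:diag}
\iota^*a_n(f\oplus g)=a_n\times B_n+A_n\times b_n+a_n\ast_1b_n+\sum_{l=1}^{n-1}\LL^{l-n}a_l\ast_0b_l.
\end{equation}

Consider the pairs of $n$-jets based in $X_0\times Y_0$ with $f(\varphi)+g(\psi)=t^n$. Those with $g(\psi)=0$ or $f(\varphi)=0$ form $\mathscr X_n(f)\times\mathscr J_n(g)$ and $\mathscr J_n(f)\times\mathscr X_n(g)$, which give the first two terms of (\ref{eq:diag}). For any other pair, $f(\varphi)$ and $g(\psi)$ have orders between $1$ and $n$. These orders are equal, for otherwise the sum would have order less than $n$. Let $\mathscr Z_l$ be the locus where both equal $l$.

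Applying Lemma \ref{lem:root} to $f$ and to $g$, we get
$$\mathscr Z_l\cong\mathscr F\times^{\mu_l\times\mu_l}(\mathscr N(f)\times\mathscr N(g)),\qquad
\mathscr F=\{(u,v)\in H^2\mid u^l+v^l=t^r\}.$$
Let $\varepsilon$ be the constant term of $t^r$, which is $1$ if $l=n$ and $0$ otherwise. The map
$$\mathscr F\to H_1\times F^l_\varepsilon,\qquad(u,v)\mapsto\big(u/u(0),\,(u(0),v(0))\big),$$
is an isomorphism, because $v$ is recovered as the unique $l$-th root of $t^r-u^l$ with constant term $v(0)$. The group $\mu_l\times\mu_l$ acts trivially on the factor $H_1$. Therefore
\begin{equation}\label{eq:iso}
\mathscr Z_l\cong H_1\times\Big(F^l_\varepsilon\times^{\mu_l\times\mu_l}\big(\mathscr N(f)\times\mathscr N(g)\big)\Big).
\end{equation}

By Lemma \ref{lem:root}, $\mu_n$ acts here linearly on $H_1$ and by scaling on $F^l_\varepsilon$. For $l=n$ this scaling is the action in the definition of $\ast_1$. For $l<n$ all of $\Gm$ scales $F^l_0$, so Lemma \ref{lem:torus} lets us replace $\mu_n$ by $\mu_l$ on the second factor. In both cases
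$$[\mathscr Z_l,\mu_n]\LL^{-nd}=\LL^{r-nd}\,[\mathscr N(f),\mu_l]\ast_\varepsilon[\mathscr N(g),\mu_l]=\LL^{l-n}a_l\ast_\varepsilon b_l.$$
Summing over $1\leq l\leq n$ gives the remaining terms of (\ref{eq:diag}).
\end{proof}

\begin{remark}
The proof gives (\ref{eq:diag}) in $\M_{X_0\times Y_0}^{\hat\mu}$, before any $1-\LL^i$ is inverted, and for arbitrary $f$ and $g$. The convention that they vanish identically on no component enters only in Lemma \ref{lem:tail}. It is implicit in \cite{LN}, and the theorem needs it: for $f=0$ the left hand side is zero, while $\zeta_{g,f}$ need not be.
\end{remark}

\section{The case of several variables}\label{sec:multi}

Let $\mathbf f=(f_1,\dots,f_q)$ be a family of functions on separate smooth varieties. By (\ref{eq:trunc}), its multiple zeta function in the sense of \cite{LN} is
$$\zeta_{\mathbf f}(\mathbf T)=\sum_{1\leq n_1<\dots<n_q}a_{n_1}(f_1)\times A_{n_2}(f_2)\times\dots\times A_{n_q}(f_q)\,\mathbf T^{\mathbf n}.$$
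For a second family $\mathbf g$, let $\Sigma_{\mathbf f,\mathbf g}(\mathbf T,\mathbf U)$ be the sum of the $\iota^*\zeta_{\mathbf p}$ over all order-preserving interleavings $\mathbf p$ of $\mathbf f$ and $\mathbf g$, where an $f_i$ and a $g_j$ may merge into $f_i\oplus g_j$, with variable $T_iU_j$. This is the right hand side of the multivariate formula in \cite[Section 5.3]{LN}.

Our argument computes this series too. A monomial $\mathbf T^{\mathbf n}\mathbf U^{\mathbf m}$, with $\mathbf n$ and $\mathbf m$ strictly increasing, comes from exactly one $\mathbf p$, namely the one that sorts the functions by their exponents. If $l_1<\dots<l_\eta$ are the distinct exponents, its coefficient is
$$\iota^*\big(a_{l_1}(p_1)\times A_{l_2}(p_2)\times\dots\times A_{l_\eta}(p_\eta)\big).$$
A merged factor in the first place is given by (\ref{eq:diag}). A merged factor in a later place is given by
$$\iota^*A_n(f\oplus g)=A_n\times B_n+\sum_{l=1}^n\LL^{l-n}a_l\ast_0b_l.$$
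To prove this, replace $f(\varphi)+g(\psi)=t^n$ by $f(\varphi)+g(\psi)=0$ in the proof of (\ref{eq:diag}). The two product pieces become the single piece $\mathscr J_n(f)\times\mathscr J_n(g)$, and the equation of $\mathscr F$ becomes $u^l+v^l=0$, so that $\varepsilon=0$ for every $l$. Thus $\Sigma_{\mathbf f,\mathbf g}$ is given explicitly by the individual series $\zeta_{f_i}$ and $\zeta_{g_j}$.

\begin{remark}
The statement in \cite[Section 5.3]{LN} is that $\Sigma_{\mathbf f,\mathbf g}=\zeta_{\mathbf f}\boxast\zeta_{\mathbf g}$ for an extension of $\boxast$. With the definitions given there this cannot hold in general, because $\zeta_{\mathbf f}$ and $\zeta_{\mathbf g}$ do not determine $\Sigma_{\mathbf f,\mathbf g}$.

Indeed, let $f_1$ and $g_1$ be the coordinate on $\Aff^1$, let $f_2=x^2$ on $\Aff^1$, and let $g_2$ be either $-y^2$ or $-zy^2$, with $(y,z)\in\Aff^1\times\Gm$. Both choices give the same $\zeta_{\mathbf g}$, as $z$ is a unit. Pushed forward to $\Spec k$, the coefficient of $T_1T_2^2U_1U_2^2$ in $\Sigma_{\mathbf f,\mathbf g}$ is $\LL^{-3}$ times the class of $\{x^2=y^2\}$, respectively $\{x^2=zy^2\}$, in $\Aff^2\times\Gm$. These classes are $(2\LL-1)(\LL-1)$ and $\LL(\LL-1)$, and the virtual Poincar\'e polynomial distinguishes them in $\MM_k^{\hat\mu}$. Theorem \ref{thm:main} is not affected.
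\end{remark}

\end{document}
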